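\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\HHD}{{\rm HH}^{\bullet}}
\newcommand{\coh}{{\rm H}^{\bullet}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak{a}}

\title[The cup product via a centralizer]
{Linear group actions: the Hochschild cup product via a centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act linearly on a complex vector space $V$. Shepler and Witherspoon showed that the cup product on $\HHD(S(V),S(V)\#G)$ is induced by the smash product of $\HHD(S(V))\#G$, and also by the untwisted product of $\HHD(S(V))\ot\mathbb{C}G$. We give a short proof. Their space of cocycles is the graded centralizer of the exterior algebra $\bigwedge V^*$ in the smash product, and their coboundaries are its commutators with $S(V)$. The equality of cup and smash products then takes one line, and a single commutator removes the twist. The argument applies to every group over every field.
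\end{abstract}

\maketitle

\section{Introduction}

A linear action of a finite group $G$ on a vector space $V$ determines an orbifold, whose algebraic model is the skew group algebra $S(V)\#G$. Deformations of this algebra, among them graded Hecke algebras and symplectic reflection algebras, are governed by its Hochschild cohomology. In characteristic zero, this cohomology is the $G$-invariant part of the algebra $\HHD(S(V),S(V)\#G)$, whose underlying vector space was found by Farinati~\cite{F} and by Ginzburg and Kaledin~\cite{GK}.

Anno~\cite{A} gave the first formula for the cup product. Shepler and Witherspoon~\cite[Theorem~7.1]{SW} then identified it with a smash product. They write cohomology as a quotient $Z/B$ of two explicit subspaces of $\HHD(S(V))\#G$, and they prove that cup and smash products agree on $Z$. They also prove that the twist by $G$ may be omitted modulo $B$. Their proof lifts cochains to the bar resolution by quantum differential operators. Later work made this lift unnecessary: Naidu, Shroff, and Witherspoon~\cite[Theorem~3.1]{NSW} showed by a shuffle computation that the cup product descends from the tensor product of $\bigwedge V^*$ with the coefficient algebra. (See also Buchweitz, Green, Snashall, and Solberg~\cite{BGSS} and Negron~\cite{N} for Koszul algebras in general.)

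Those general results leave the group theory still to be done. One must show that $Z$ is closed under the smash product, that $B$ is an ideal, and that the twist disappears. Both~\cite{A} and~\cite{SW} handle the group by separating cases according to whether the fixed spaces $V^g$ and $V^h$ are transverse, and by proving that $V^{gh}=V^g\cap V^h$ when they are.

In this paper, we replace that analysis by an observation about the smash product:
$$
Z \text{ is the graded centralizer of } \Wedge V^*,
\qquad\text{and}\qquad B=[S(V),Z].
$$
A centralizer is automatically a subalgebra. Its defining property is exactly what is needed to turn a cup product into a smash product. The space $B$ is then the kernel of an algebra homomorphism, and the twist contributes only a commutator. We need no chain map from the bar resolution to the Koszul resolution, no shuffles, no inner product or eigenbasis, and no comparison of the fixed spaces of different elements. As a result, the theorem holds for any group over any field, even where the lemma on fixed spaces is false (Example~\ref{modular}).

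Several ingredients are known, and we reprove them for completeness. Lemma~\ref{comparison} is classical, and the Koszul computation in Proposition~\ref{ZB} is that of~\cite{F,GK}. The first equality in~\eqref{oneline} is a form of~\cite[Theorem~3.1]{NSW}. That the volume form of $g$ absorbs the action of $g$ on other forms is used in~\cite{A} and in~\cite[Lemma~2.6]{SW}; this is one inclusion in our description of $Z$. Centrality also appears in related results: Negron and Schedler~\cite[Theorem~1.1]{NS} show that polyvector fields are central in orbifold cohomology of Hochschild type, and~\cite[Theorem~4.1]{BGSS} identifies the image of the Hochschild cohomology of a Koszul algebra in its Koszul dual with the graded center. Our contribution is the description of $Z$ and $B$ displayed above, which we have not found in the literature, and the proof it yields.

In Section~\ref{cochains}, we set up notation and compare bar and Koszul cochains. In Section~\ref{centralizer}, we compute the centralizer. The main theorem (Theorem~\ref{main}) is proved in Section~\ref{products}. In Section~\ref{volume}, we recover the explicit product formula in terms of the codimension order.

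\section{Bar and Koszul cochains}\label{cochains}

We begin by placing all Koszul cochains inside one algebra. Let $k$ be a field, and let $G$ be any group acting linearly, not necessarily faithfully, on a $k$-vector space $V$ of finite dimension $n$. Actions are written as left superscripts. Put
$$
S=S(V),\qquad \Lambda=\Wedge V^*,\qquad T=S\ot\Lambda .
$$
The algebra $T=\HHD(S)$ of polyvector fields is graded by exterior degree and is graded commutative. The space $C=\bigoplus_{g\in G}Tg$ carries two products:
$$
(ag)(bh)=a\,({}^gb)\,gh
\qquad\text{and}\qquad
(ag)*(bh)=ab\,gh
\qquad(a,b\in T).
$$
The first is the {\bf smash product} of $T\#G$, denoted $\diamond$ in~\cite{SW}. The second is the {\bf untwisted product} of $T\ot kG$. Juxtaposition and commutators $[f,\alpha]=f\alpha-\alpha f$ always refer to the smash product. The degree zero part of $C$ is the skew group algebra $A=S\#G$, and multiplication identifies $\Lambda^p\ot A=\Hom_k(\Wedge^pV,A)$ with $C^p$.

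The cohomology $\HHD(S,A)$ is computed from the {\bf bar cochains} $\Hom_k(S^{\ot p},A)$ with the Hochschild differential $\delta$. The {\bf cup product} of cochains of degrees $p$ and $q$ is
$$
(F\smile F')(s\ot s')=F(s)F'(s')
\qquad(s\in S^{\ot p},\ s'\in S^{\ot q}).
$$

Let $v_1,\dots,v_n$ be a basis of $V$, with dual basis $\xi_1,\dots,\xi_n$. For a tuple $I=(i_1,\dots,i_p)$, write $v_I=v_{i_1}\ot\cdots\ot v_{i_p}$ and $\xi_I=\xi_{i_1}\cdots\xi_{i_p}$. For a bar cochain $F$ of degree $p$ and for $\alpha\in C$, set
\begin{equation}\label{phi}
\Phi^*F=\sum_{I\in\{1,\dots,n\}^p}\xi_I\,F(v_I)\ \in C^p,
\qquad\quad
d\alpha=\sum_{i=1}^n\xi_i\,[v_i,\alpha].
\end{equation}
Neither expression depends on the basis. Note that the first sum runs over {\em all} tuples. Collecting terms shows that $\Phi^*$ is precomposition with the usual antisymmetrization map
$$
\Phi(u_1\wedge\cdots\wedge u_p)=\sum_{\pi}\sgn(\pi)\,u_{\pi(1)}\ot\cdots\ot u_{\pi(p)}.
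$$
The next lemma is standard (cf.~\cite[Chapter~XIII, \S7]{CE}).

\begin{lemma}\label{comparison}
The map $\Phi^*$ is a cochain map inducing an isomorphism $\HHD(S,A)\cong\coh(C,d)$. Every cocycle in $C$ is the image of a bar cocycle.
\end{lemma}

\begin{proof}
The Koszul complex $S\ot\Wedge^\bullet V\ot S$ of the regular sequence $(v_i\ot1-1\ot v_i)_i$ in $S\ot S$ is a free bimodule resolution of $S$. Applying $\Hom_{S\ot S}(-,A)$ gives $(C,d)$. The map $1\ot\Phi\ot1$ to the bar resolution is a chain map: the inner terms of the bar differential cancel in pairs because $S$ is commutative, and the two outer terms give the Koszul differential. It is the identity in degree zero, so it is a homotopy equivalence of free resolutions.

Since the values $F(v_I)$ may be prescribed freely, $\Phi^*$ is surjective. Given a cocycle $\alpha$, we may therefore find a bar cocycle $F$ and a bar cochain $E$ with $\Phi^*F=\alpha+d\,\Phi^*E$. Then $\alpha=\Phi^*(F-\delta E)$.
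\end{proof}

\section{The centralizer of the exterior algebra}\label{centralizer}

In this section, we define two subspaces of $C$ using only its multiplication, and we show that their quotient is the cohomology.

\begin{defn}
Let $Z=\bigoplus_pZ^p$ be the graded centralizer of $\Lambda$ in $C$:
$$
Z^p=\{\alpha\in C^p:\ \xi\alpha=(-1)^p\alpha\xi\ \text{ for all }\xi\in V^*\}.
$$
Let $B=[S,Z]$ be the span of all $[f,\alpha]$ with $f\in S$ and $\alpha\in Z$.
\end{defn}

Being a graded centralizer, $Z$ is a subalgebra of $C$. It contains $T$, and hence it contains $B$.

For $g\in G$, let $c_g=\codim V^g$ and let $N_g\subset V^*$ be the annihilator of $V^g$. Choose a nonzero {\bf volume form} $\vol_g\in\Wedge^{c_g}N_g\subset\Lambda$. Let $\fa_g$ be the ideal of $S$ generated by $(1-g)V$.

\begin{prop}\label{ZB}
We have
$$
Z=\bigoplus_{g\in G}T\vol_g\,g
\qquad\text{and}\qquad
B=\bigoplus_{g\in G}\fa_g\,T\vol_g\,g .
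$$
The elements of $Z$ are cocycles, and the map $Z\to\coh(C,d)$ is surjective with kernel $B$.
\end{prop}

\begin{proof}
For $a\in T$ of degree $p$, $\xi\in V^*$, and $f\in S$,
\begin{equation}\label{commutators}
\xi(ag)-(-1)^p(ag)\xi=(\xi-{}^g\xi)\,ag,
\qquad
[f,ag]=(f-{}^gf)\,ag .
\end{equation}
We may thus work in one summand $Tg$. Put $c=c_g$, and choose the basis of $V$ so that $v_{c+1},\dots,v_n$ span $V^g$. Then $\xi_1,\dots,\xi_c$ form a basis of $N_g$, and the vectors $x_i=v_i-{}^gv_i$ for $i\le c$ form a basis of $(1-g)V$.

The forms $\xi-{}^g\xi$ vanish on $V^g$, and $1-g$ has rank $c$ on $V^*$, so these forms make up all of $N_g$. By~\eqref{commutators}, $ag$ lies in $Z$ exactly when $\xi_1a=\cdots=\xi_ca=0$, that is, when $\vol_g$ divides $a$. The polynomials $f-{}^gf$ generate $\fa_g$, as they include the $x_i$ and $g$ acts trivially on $S/\fa_g$. This gives the formula for $B$.

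Again by~\eqref{commutators}, $d$ acts on $Tg$ as left multiplication by $x_1\xi_1+\cdots+x_c\xi_c$. Hence
$$
Tg\ \cong\ \bigl(S\ot\Wedge N_g\bigr)\ot\Wedge\langle\xi_{c+1},\dots,\xi_n\rangle,
$$
where the first factor is the Koszul cochain complex of $x_1,\dots,x_c$ and the second has zero differential. Independent linear forms are a regular sequence, so the first factor has cohomology only in its top degree $c$. There its cocycles are $S\vol_g$ and its coboundaries are $\fa_g\vol_g$. Tensoring with the second factor gives the last assertion.
\end{proof}

\begin{remark}
Suppose $G$ is finite and $k=\mathbb{C}$. With respect to an invariant inner product, $(1-g)V=(V^g)^\perp$ and $N_g=((V^g)^\perp)^*$. Thus $Z$ and $B$ are precisely the spaces $Z^\bullet$ and $B^\bullet$ of~\cite[Section~4]{SW}.
\end{remark}

\section{Cup, smash, and untwisted products}\label{products}

We now compare the three products. For finite $G$ and $k=\mathbb{C}$, the following theorem contains Theorem~7.1 and Proposition~6.3 of~\cite{SW}.

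\begin{thm}\label{main}
Let $G$ be any group acting linearly on a finite dimensional vector space $V$ over any field.
\begin{enumerate}
\item[(i)] Let $F$ and $F'$ be bar cochains with images $\alpha=\Phi^*F$ and $\beta=\Phi^*F'$. If $\alpha\in Z$, then
$$\Phi^*(F\smile F')=\alpha\beta .$$
\item[(ii)] The space $B$ is an ideal of $Z$, and $\Phi^*$ induces an isomorphism of graded algebras
$$\HHD(S(V),S(V)\#G)\cong Z/B$$
taking the cup product to the smash product.
\item[(iii)] If $\alpha,\beta\in Z$, then $\alpha*\beta\in Z$ and $\alpha*\beta\equiv\alpha\beta$ modulo $B$. Thus the cup product is also induced by the multiplication of $\HHD(S(V))\ot kG$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $F$ and $F'$ have degrees $p$ and $q$. Move $\xi_J$ to the left past $\xi_I$, and then to the right past $\alpha\in Z$:
\begin{equation}\label{oneline}
\Phi^*(F\smile F')
=\sum_{I,J}\xi_I\xi_J\,F(v_I)F'(v_J)
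=(-1)^{pq}\sum_J\xi_J\,\alpha\,F'(v_J)
=\alpha\beta .
\end{equation}

(ii) Lemma~\ref{comparison} and Proposition~\ref{ZB} give a surjection $Z\to\HHD(S,A)$ with kernel $B$. It sends $\alpha$ to the class of any bar cocycle $F$ with $\Phi^*F=\alpha$. By~(i), it is an algebra homomorphism.

(iii) By Proposition~\ref{ZB} and bilinearity, we may take $\alpha=ag$ and $\beta=f\omega h$, where $a\in T$ and $\omega\in\Lambda$ are homogeneous, $f\in S$, and $\omega h\in Z$. Both $\alpha$ and $a$ commute with $\omega$ up to the same sign, so $\alpha\omega=\pm\,\omega ag=a\omega g$. Therefore
$$
\alpha*\beta=f\,\alpha\,(\omega h),
\qquad\text{whereas}\qquad
\alpha\beta=\alpha\,f\,(\omega h).
$$
The first is a product of three elements of $Z$. The difference is $[f,\alpha](\omega h)$, which lies in the ideal $B$.
\end{proof}

\begin{remark}
In~\cite{SW}, the cup product of $\alpha,\beta\in Z$ is the cochain $\Phi^*(\Upsilon\alpha\smile\Upsilon\beta)$, where $\Upsilon$ is built from quantum partial derivatives $\partial_j$. Part~(i) holds for all lifts, and so in particular for these. Indeed, let $\alpha=f\xi_Jg$ with $J$ increasing, in the basis used to define $\Upsilon$ on $Tg$. Since $\partial_jv_i=\delta_{ij}$, the cochain $\Upsilon\alpha$ takes the value $fg$ on $v_J$ and vanishes on every other $v_I$. Hence $\Phi^*\Upsilon\alpha=\alpha$ by~\eqref{phi}.
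\end{remark}

\begin{remark}
The hypothesis in~(i) cannot be weakened. For arbitrary $\alpha\in C^p$ and for $\beta=\xi\in V^*$, the first two equalities of~\eqref{oneline} give $\Phi^*(F\smile F')=(-1)^p\xi\alpha$. So $Z$ consists of exactly those $\alpha$ whose cup and smash products with every cochain agree. This accounts for~\cite[Example~7.2]{SW}.
\end{remark}

To pass to the cohomology of the skew group algebra itself, we quote a known reduction. If $G$ is finite and $|G|$ is invertible in $k$, then $\HHD(A)\cong\HHD(S,A)^G$ as graded algebras, where $G$ acts on $S$ as given and on $A$ by conjugation. (See \c{S}tefan~\cite[Corollary~3.4]{St}, and see~\cite[Lemma~1]{A} or~\cite[Proposition~5.2]{LRW} for compatibility with products.)

\begin{cor}
If $G$ is finite and $|G|$ is invertible in $k$, then
$$\HHD(S(V)\#G)\cong Z^G/B^G$$
as graded algebras, where $G$ acts on $C$ by conjugation. In particular, $\HHD(S(V)\#G)$ is an algebra subquotient of $\HHD(S(V))\#G$.
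\end{cor}

\begin{proof}
Conjugation preserves $\Lambda$ and $S$, and hence $Z$ and $B$. The map $\Phi^*$ is equivariant because~\eqref{phi} is independent of the basis. Apply the exact functor of $G$-invariants to Theorem~\ref{main}(ii).
\end{proof}

\section{Volume forms and the codimension order}\label{volume}

We end by deriving the explicit formula of Anno~\cite{A}, in the form given in~\cite[Theorem~7.3]{SW}. The relation between the fixed spaces of $g$, $h$, and $gh$ now arises as a consequence of the main theorem. As in~\cite{SW}, write $g\le gh$ when $c_g+c_h=c_{gh}$.

\begin{cor}\label{formula}
Suppose $G$ is finite and $|G|$ is invertible in $k$. For $g,h\in G$, we have $\vol_g\vol_h=\vartheta(g,h)\vol_{gh}$ for a scalar $\vartheta(g,h)$, which is nonzero if and only if $g\le gh$. For $f,f'\in S$ and homogeneous $\omega,\omega'\in\Lambda$, the cup product of the classes of $f\omega\vol_g\,g$ and $f'\omega'\vol_h\,h$ is the class of
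$$
(-1)^{c_g\deg\omega'}\,\vartheta(g,h)\,ff'\,\omega\omega'\vol_{gh}\,gh .
$$
\end{cor}

\begin{proof}
Since $V^g\cap V^h\subset V^{gh}$, we have $N_{gh}\subset N_g+N_h$, and so $c_{gh}\le c_g+c_h$. If $g\le gh$, then $N_{gh}=N_g\oplus N_h$, and $\vol_g\vol_h$ is a nonzero multiple of $\vol_{gh}$.

Conversely, suppose $\vol_g\vol_h\neq0$, that is, $N_g\cap N_h=0$. Let $x$ lie in $(1-g)V$ or in $(1-h)V$. Then $x\vol_g\vol_h\,gh$ is the untwisted product, in one order or the other, of an element of $B$ and an element of $Z$. It lies in $B$ by Theorem~\ref{main}, so $x\in\fa_{gh}\cap V=(1-gh)V$. Thus $(1-gh)V$ contains $W=(1-g)V+(1-h)V$. Now $V/W$ is the space of coinvariants of $\langle g,h\rangle$. By Maschke's theorem, it has the same dimension as the space of invariants $V^g\cap V^h$. Hence
$$
c_{gh}\ge\dim W=\dim(N_g+N_h)=c_g+c_h,
$$
and $g\le gh$. The product formula now follows from Theorem~\ref{main}(iii) on moving $\vol_g$ past $\omega'$.
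\end{proof}

The hypothesis on $|G|$ is needed in this corollary, although Theorem~\ref{main} does not need it.

\begin{example}\label{modular}
Let $k$ have characteristic $\ell>0$, and let $V$ have basis $v_1,v_2,v_3$. Let $g$ send $v_1$ to $v_1+v_3$ and let $h$ send $v_2$ to $v_2+v_3$, each fixing the other two basis vectors. They generate a group $G\cong(\mathbb{Z}/\ell\mathbb{Z})^2$. We may take
$$
\vol_g=\xi_1,\qquad \vol_h=\xi_2,\qquad \vol_{gh}=\xi_1+\xi_2,
$$
and $\fa_{gh}=(v_3)$. The hyperplanes $V^g$ and $V^h$ are transverse, yet $V^{gh}\neq V^g\cap V^h$ and $g\not\le gh$. By Theorem~\ref{main}, the cup product of the classes of $\xi_1g$ and $\xi_2h$ is the class of $\xi_1\xi_2\,gh$. This class is nonzero by Proposition~\ref{ZB}.
\end{example}

\end{document}
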